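# Coxeter, Artin and linear groups with strong theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a chain condition for arbitrary, not necessarily definable, normal subgroups of a group whose first-order theory is strong. We deduce that a Coxeter group of any rank is strong if and only if it is superstable, if and only if it is virtually abelian, and we compute its dp-rank in that case. The same equivalence holds for finitely generated linear groups. We also show that no non-abelian Artin group is strong, which proves the superstability conjecture of Cassella, Paolini and Paolini.

## 1. Introduction

A theory is *strong*, in the sense of Adler [A], if it has no inp-pattern of infinite depth (see §2). Superstable, supersimple and strongly dependent theories are strong, as are theories of finite burden or finite dp-rank. A strong theory need not be stable or simple. We apply these adjectives to a group through its theory in the language of groups.

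### Previous results

Mühlherr, Paolini and Shelah [MPS, Theorem 1.2] showed that a Coxeter group of finite rank is superstable exactly when its components are spherical or affine, leaving open the 2-spherical non-affine case. The best related results that we know are the following.

- Ould Houcine [OH, Corollary 1.3] proved that a finitely generated residually finite group is superstable if and only if it is virtually abelian; see also [HS, Appendix A]. This settles superstability for finitely generated linear groups, hence for all Coxeter groups of finite rank. Wagner [W] proved that supersimple residually finite groups are virtually nilpotent. Coxeter groups of infinite rank need not be residually finite.
- Acylindrically hyperbolic groups are not superstable [DGO, Theorem 8.1].
- Pillay [P], using Sela's work, proved that the generic type of a non-abelian free group has infinite weight; see also [Sk]. So these groups are not strong.
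- Cassella, Paolini and Paolini [CPP, §1.2] conjectured that an Artin group of finite rank is superstable if and only if it is abelian. They reduced this to a root-closure property of parabolic subgroups, and proved it in spherical, large and even FC type.

### New results

Our first theorem removes all hypotheses on the Coxeter system from the theorem of [MPS], and extends the classification from superstable to strong theories. In the *diagram* of a Coxeter system $(W,S)$, two generators $s,r$ are joined when $m_{sr}\ge 3$.

**Theorem A.** *For a Coxeter system $(W,S)$ of arbitrary rank, the following are equivalent.*

1. *$W$ is strong.*
2. *$W$ is superstable.*
3. *$W$ is virtually abelian.*
4. *The diagram has finitely many edges, and each component is spherical or affine.*

*If these hold, the burden and the dp-rank of $W$ both equal $d+\varepsilon$. Here $d$ is the rank of the translation lattice of the affine part, $\varepsilon=0$ if $S$ is finite, and $\varepsilon=1$ otherwise. If they fail, then $W$ has a non-abelian free subgroup or has $\mathrm{TP}_2$.*

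**Theorem B.** *An Artin group of arbitrary rank is strong if and only if it is superstable, if and only if it is free abelian of finite rank. No group commensurable with a non-abelian Artin group is strong.*

In particular, the conjecture of [CPP] is true.

**Theorem C.**

1. *A finitely generated linear group, over any field, is strong if and only if it is virtually abelian.*
2. *A strong group has no acylindrically hyperbolic quotient.*

Thus for Coxeter groups, Artin groups and finitely generated linear groups, the properties of being superstable, supersimple, strongly dependent, of finite burden and of finite dp-rank all coincide.

One cannot replace "strong" by "stable", "NIP" or "$\mathrm{NTP}_2$" in these theorems. Sela proved that free groups are stable [Se1], and that free products of stable groups, such as $\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$, are stable [Se2].

The main tool is the following. A *nontrivial word* is a non-identity element $w$ of a free group, and $w(H)$ is the subgroup generated by the values of $w$ in $H$.

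**Theorem D.** *Let $G$ be a strong group. There are $n\ge2$ and a nontrivial word $w$ with the following property. For all normal subgroups $N_1,\dots,N_n$ of $G$, definable or not, there is an $i$ such that*
$$w\Big(\bigcap_{l\ne i}N_l\Big)\subseteq N_i .$$

The statement is modelled on the chain conditions of Kaplan–Shelah [KS] and Chernikov–Kaplan–Simon [CKS], which concern definable or type-definable subgroups. Having no definability hypothesis lets us apply it to congruence subgroups and to kernels of Dehn fillings.

## 2. Conventions

We write $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. Definability and interpretability allow parameters.

An *inp-pattern of depth $\kappa$* consists of formulas $\varphi_i(x;\bar y_i)$, integers $k_i$ and tuples $\bar b_{ij}$ ($i<\kappa$, $j<\omega$) in some model, such that:

- each row $\{\varphi_i(x;\bar b_{ij}):j<\omega\}$ is $k_i$-inconsistent;
- each path $\{\varphi_i(x;\bar b_{i\eta(i)}):i<\kappa\}$, for $\eta:\kappa\to\omega$, is consistent.

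The *burden* of a group is the supremum of the depths of inp-patterns in one variable. A theory has $\mathrm{TP}_2$ if it has a pattern of infinite depth with all $\varphi_i$ equal and all $k_i=2$. Such a theory is not strong.

We use the following standard facts [A, Si]. Strength, superstability and $\mathrm{NTP}_2$ pass to interpretable structures. Burden is at most dp-rank, and dp-rank is subadditive on products [KOU]. The group $\mathbb Z$ and the infinite elementary abelian $2$-groups are superstable of dp-rank $1$.

The next lemma is immediate from compactness.

**Lemma 2.1.** *Let $\varphi_i(x;\bar y_i)$, $i\ge1$, be formulas. Suppose that for every $n\geq 2$ there are tuples $\bar b_{ij}$ in $G$ ($1\le i,j\le n$) such that:*

- *for each $i$, the sets $\varphi_i(G;\bar b_{ij})$, $j\le n$, are pairwise disjoint;*
- *$\bigcap_{i\le n}\varphi_i(G;\bar b_{i\eta(i)})\ne\emptyset$ for every $\eta:\{1,\dots,n\}\to\{1,\dots,n\}$.*

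*Then $G$ is not strong. If all the $\varphi_i$ are equal, then $G$ has $\mathrm{TP}_2$.*

The parameters may depend on $n$, but the formulas may not.

## 3. Proof of Theorem D

Suppose that the conclusion fails for every $n$ and every nontrivial $w$. We verify the hypotheses of Lemma 2.1.

**The formulas.** Let $\varphi_i(x;y,c_1,\dots,c_i,d_1,\dots,d_{i-1})$ say that there exist $x_1,\dots,x_{i+1}$ and $h_1,\dots,h_{i-1}$ with
$$x=x_1,\qquad x_k=d_k^{\,h_k}\,c_k^{\,x_{k+1}}\quad(1\le k<i),\qquad x_i=y\,c_i^{\,x_{i+1}}. \tag{1}$$
This formula depends only on $i$.

**The word.** Fix $n\ge2$, and let $\Phi$ be the free group on $v,u_1,\dots,u_n,z_1,\dots,z_{n-1}$. For $i,j\le n$, define $T_{ij}\in\Phi$ by the downward recursion
$$y_i=v^{u_j},\qquad y_k=z_k^{\,y_{k+1}}\quad(1\le k<i),\qquad T_{ij}=y_1. \tag{2}$$

For fixed $i$, the elements $T_{i1},\dots,T_{in}$ are distinct. Indeed, the $v^{u_j}$ are distinct. The centralizer of $z_k$ is $\langle z_k\rangle$, so $y\mapsto z_k^{\,y}$ is injective on the subgroup generated by the other letters, and that subgroup contains $y_{k+1}$.

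Two nontrivial normal subgroups of $\Phi$ intersect nontrivially, since otherwise they would commute and $\Phi$ would contain $\mathbb Z^2$. So we can choose $w\ne1$ lying in the normal closure of each of the finitely many elements $T_{ij}^{-1}T_{ij'}$ with $j\ne j'$.

**The parameters.** By assumption there are normal subgroups $N_1,\dots,N_n$ of $G$ and homomorphisms
$$\pi_i:\Phi\to\bigcap_{l\ne i}N_l\qquad\text{with}\qquad\pi_i(w)\notin N_i\qquad(1\le i\le n).$$
By the choice of $w$,
$$\pi_i(T_{i1}),\dots,\pi_i(T_{in})\ \text{ are distinct modulo }N_i. \tag{3}$$
Put
$$d_i=\pi_i(v),\qquad b_{ij}=\pi_i(v^{u_j}),\qquad c_k=\prod_{l=k+1}^{n}\pi_l(z_k)\quad(k<n),\qquad c_n=1 .$$
The image of $\pi_l$ lies in $N_i$ when $l\ne i$. Hence, modulo $N_i$,
$$c_i\equiv1,\qquad\text{and}\qquad d_k\equiv1,\quad c_k\equiv\pi_i(z_k)\quad\text{for }k<i. \tag{4}$$
Let $X_{ij}$ be the set defined by $\varphi_i(x;b_{ij},c_1,\dots,c_i,d_1,\dots,d_{i-1})$.

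**Rows.** Let $x\in X_{ij}$, with witnesses as in (1). By (4), modulo $N_i$ we have $x_i\equiv\pi_i(v^{u_j})$ and $x_k\equiv\pi_i(z_k)^{x_{k+1}}$ for $k<i$. Comparing with (2) gives $x\equiv\pi_i(T_{ij})$. By (3), the sets $X_{i1},\dots,X_{in}$ are pairwise disjoint.

**Paths.** Given $\eta$, put $x_{n+1}=1$ and
$$x_k=b_{k\eta(k)}\,c_k^{\,x_{k+1}}\qquad(k=n,\dots,1).$$
Each $b_{k\eta(k)}$ is a conjugate of $d_k$. So, for every $i\le n$, the elements $x_1,\dots,x_{i+1}$ witness that $x_1\in X_{i\eta(i)}$.

By Lemma 2.1, $G$ is not strong. ∎

## 4. Congruence subgroups and reflection representations

The next criterion combines Theorem D with the classical congruence filtration.

**Proposition 4.1.** *Let a group $H$ act on an abelian group $V$. Suppose that:*

*(a) $\bigcap_k p^kV=0$ for every odd prime $p$;*

*(b) every element of $H$ has finite order on $V/pV$, for every odd prime $p$;*

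*(c) some non-abelian free subgroup $F\le H$ acts faithfully.*

*Then no group $G$ containing $H$ with finite index is strong.*

*Proof.* As an abelian group, the induced module $\mathbb ZG\otimes_{\mathbb ZH}V$ is a finite direct sum of copies of $V$. Every element of $G$ has a positive power in the normal core of $H$, and this power acts on each summand as an element of $H$. So (a)–(c) hold for $G$ and the induced module. We may therefore assume $G=H$.

Let $G(q)$ be the kernel of the action on $V/qV$. If $g=1+f\in G(p^j)$ with $j\ge1$, then $pf$ and $f^2$ map $V$ into $p^{j+1}V$, so $g^p\in G(p^{j+1})$. Hence
$$g\in G(p)\ \Longrightarrow\ g^{p^k}\in G(p^k). \tag{5}$$

Fix $n\ge2$, a nontrivial word $w$ in $r$ letters, and distinct odd primes $p_1,\dots,p_n$. Choose $g_1,\dots,g_r\in F$ freely generating a free group. By (b), after replacing them by positive powers, they lie in every $G(p_i)$. The element $w(g_1,\dots,g_r)$ acts nontrivially on $V$. By (a), there is a $k$ such that it lies in none of the normal subgroups $N_i=G(p_i^k)$.

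Choose integers $e_i$ with $e_i\equiv1\pmod{p_i^k}$ and $e_i\equiv0\pmod{p_l^k}$ for $l\ne i$. By (5), $g_j^{e_i}$ lies in $\bigcap_{l\ne i}N_l$ and is congruent to $g_j$ modulo $N_i$. Thus $w(g_1^{e_i},\dots,g_r^{e_i})\notin N_i$ for every $i$. Since $n$ and $w$ were arbitrary, Theorem D shows that $G$ is not strong. ∎

We apply this to specializations of the reflection representation of the Hecke algebra [CIK], also called the generalized Burau representation.

Let $(m_{sr})$ be a Coxeter matrix on any set $S$. For $s\ne r$ put $c_{sr}=2\cos(\pi/m_{sr})$, with $c_{sr}=2$ if $m_{sr}=\infty$. Let $\mathcal O$ be the ring of real algebraic integers, and put
$$R=\mathcal O[1/2],\qquad V=\bigoplus_{s\in S}R\alpha_s .$$
For $t\in\{1,2\}$, define linear forms $f_s$ and linear maps $\sigma_s$ by
$$f_s(\alpha_s)=1+t^2,\qquad f_s(\alpha_r)=-t\,c_{sr}\quad(r\ne s),\qquad\sigma_s(v)=v-f_s(v)\alpha_s .$$
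The inverse of $\sigma_s$ is $v\mapsto v-t^{-2}f_s(v)\alpha_s$. Let $\Gamma_t=\langle\sigma_s:s\in S\rangle$.

For $t=1$ this is the geometric representation of the Coxeter group $W$. It is faithful in finite rank [H, §5.4]. It is therefore faithful in any rank, since each element of $W$ lies in a standard parabolic subgroup of finite rank. So $\Gamma_1\cong W$.

**Lemma 4.2.** *The action of $\Gamma_t$ on $V$ satisfies (a) and (b).*

*Proof.* Let $p$ be an odd prime. Suppose $x/p^k\in R$ for all $k$. Taking norms from $\mathbb Q(x)$ to $\mathbb Q$ shows that the norm of $x$ is divisible in $\mathbb Z[1/2]$ by every power of $p$. So $x=0$, which gives (a).

For (b), let $g\in\langle\sigma_s:s\in J\rangle$ with $J$ finite, and put $V_J=\bigoplus_{s\in J}R\alpha_s$. Then $g$ preserves $V_J$ and acts trivially on $V/V_J$. Its matrix on $V_J$ is invertible over $R_J=\mathbb Z[1/2][c_{sr}:s\neq r\in J]$. This ring is a finitely generated $\mathbb Z[1/2]$-module, so $R_J/pR_J$ is finite. Hence a positive power $h$ of $g$ acts trivially on $V_J/pV_J$. Then $(h-1)^2V\subseteq pV$, so $h^p$ acts trivially on $V/pV$. ∎

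**Lemma 4.3.** *For $t=2$, the $\sigma_s$ satisfy the braid relations. If some $m_{sr}\ge3$, then $\Gamma_2$ has a non-abelian free subgroup.*

*Proof.* Extend scalars to $\mathbb R$, fix $s\ne r$, and write $m=m_{sr}$ and $c=c_{sr}$. On the plane $\Pi=\mathbb R\alpha_s\oplus\mathbb R\alpha_r$, the forms $f_s,f_r$ have determinant $25-4c^2\ne0$. So the whole space is the direct sum of $\Pi$ and $\ker f_s\cap\ker f_r$. Both $\sigma_s$ and $\sigma_r$ fix the second summand pointwise. On $\Pi$ their matrices are
$$X=\begin{pmatrix}-4&2c\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}1&0\\2c&-4\end{pmatrix}.$$

If $m=2$, these commute. Let $3\le m<\infty$. The matrix
$$C=\tfrac14XY=\begin{pmatrix}c^2-1&-2c\\c/2&-1\end{pmatrix}$$
has the distinct eigenvalues $e^{\pm2\pi i/m}$. If $m=2k$, then $C^k=-I$, so $(XY)^k$ is scalar and equals its conjugate $(YX)^k$. If $m=2k+1$, evaluation on the two eigenvalues gives $C^k=c^{-1}\big(C-(c^2-1)I\big)$. Therefore
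$$C^k=\begin{pmatrix}0&-2\\1/2&-c\end{pmatrix},\qquad C^kX=\begin{pmatrix}0&-2\\-2&0\end{pmatrix}=YC^k .$$
This is the braid relation.

Now let $3\le m\le\infty$, so that $1\le c\le2$. Both $X^2$ and $Y^2$ have eigenvalues $16$ and $1$. The eigenlines of $X$ are spanned by $(1,0)$ and $(2c,5)$, and those of $Y$ by $(0,1)$ and $(5,2c)$. These four lines are distinct. By ping-pong on $\mathbb P^1(\mathbb R)$, sufficiently high powers of $X^2$ and $Y^2$ generate a free group of rank two. So do the corresponding powers of $\sigma_s$ and $\sigma_r$. ∎

Free subgroups lift along surjective homomorphisms. So Proposition 4.1 and Lemma 4.2 give the following.

**Corollary 4.4.** *Suppose a finite-index subgroup of $G$ has a homomorphism to $\Gamma_1$ or $\Gamma_2$ whose image contains a non-abelian free group. Then $G$ is not strong. In particular, a subgroup of a Coxeter group that contains a non-abelian free group is not strong.*

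## 5. Proofs of Theorems A and B

### Proof of Theorem B

Let $A$ be a non-abelian Artin group, so that some $m_{sr}\ge3$. By Lemma 4.3, $A$ maps onto $\Gamma_2$, and the image of each finite-index subgroup of $A$ contains a non-abelian free group. By Corollary 4.4, no group commensurable with $A$ is strong.

If all $m_{sr}=2$ for $s\neq r$, then $A$ is free abelian on $S$. If $S$ is finite, $A$ is definable in $\mathbb Z$ and hence superstable. If $S$ is infinite, take distinct $s_j\in S$ and distinct primes $p_i$. The cosets $s_j+p_iA$ form an inp-pattern of infinite depth, by the Chinese remainder theorem. ∎

### Proof of Theorem A

We use the following known result: an irreducible Coxeter group of finite rank that is neither spherical nor affine has a non-abelian free subgroup ([MV]; see also [D, Theorem 17.2.1]).

**Suppose that (4) fails.** We show that (1) and (3) fail.

*Case 1: some finite connected induced subdiagram is neither spherical nor affine.* Then $W$ has a non-abelian free subgroup. So $W$ is not virtually abelian, and it is not strong by Corollary 4.4.

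*Case 2: every finite connected induced subdiagram is spherical or affine.* Since (4) fails, there are infinitely many edges. By the classification of spherical and affine diagrams, every vertex has degree at most $4$. So we can choose, one at a time, infinitely many disjoint edges with no edges between them. They generate a restricted direct product of non-abelian dihedral groups, which we index as
$$D=\bigoplus_{i,j\ge1}D_{ij}\le W .$$

An abelian subgroup of $D$ projects to a proper subgroup of each $D_{ij}$, so it has infinite index in $D$. Thus $W$ is not virtually abelian.

Choose non-commuting elements $a_{ij},g_{ij}\in D_{ij}$. Given $n$, put $c_i=a_{i1}\cdots a_{in}$ and $b_{ij}=c_i^{\,g_{ij}}$. For fixed $i$, the elements $b_{i1},\dots,b_{in}$ are distinct, so the equations $c_i^{\,x}=b_{ij}$ are pairwise inconsistent. For any $\eta$, the element $x=\prod_{i\le n}g_{i\eta(i)}$ satisfies $c_i^{\,x}=b_{i\eta(i)}$ for all $i\le n$. By Lemma 2.1, $W$ has $\mathrm{TP}_2$.

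These two cases also prove the last sentence of the theorem.

**Suppose that (4) holds.** Then
$$W=(L\rtimes W_0)\times Q\times E .$$
Here $L\cong\mathbb Z^d$, the group $W_0$ is a Weyl group of rank $d$ acting faithfully on $L$, and $Q$ is finite. The group $E$ is trivial if $S$ is finite, and is an infinite elementary abelian $2$-group otherwise. In particular, (3) holds.

As in [MPS, §4.2], $W$ is definable in the disjoint union of the structures $(\mathbb Z,+)$ and $(E,+)$, on a finite union of copies of $\mathbb Z^d\times E$. So $W$ is superstable, hence strong, and its dp-rank is at most $d+\varepsilon$. This proves the equivalence of (1)–(4).

It remains to show that the burden is at least $d+\varepsilon$. The centralizer $C_W(L)=L\times Q\times E$ is definable, since $L$ is finitely generated. Let $s_1,\dots,s_d$ be the simple reflections of $W_0$. Then
$$H_i=\{[x,s_i]:x\in C_W(L)\}=(s_i-1)L$$
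is a definable infinite cyclic subgroup of $L$, lying on the line of the $i$-th simple root. If $\varepsilon=1$, also put $H_{d+1}=Z(W)=Z(Q)\times E$.

The simple roots are linearly independent, so these $d+\varepsilon$ infinite definable subgroups generate their direct product $H$. For row $i$, take infinitely many distinct cosets of $\prod_{l\ne i}H_l$ in $H$. This is an inp-pattern of depth $d+\varepsilon$. ∎

## 6. Proof of Theorem C

The conclusion of Theorem D passes from a group to its quotients, by taking preimages of normal subgroups. So for part 2 it suffices to show that this conclusion fails in acylindrically hyperbolic groups.

### 6.1. Acylindrically hyperbolic groups

Let $G$ be acylindrically hyperbolic. We use the following consequence of [O, Theorem 1.2] and [DGO, Theorems 2.24 and 2.27].

> There are a subgroup $F\times K\le G$, with $F$ free of rank two and $K$ finite, and a finite set $\Sigma\subseteq(F\times K)\setminus\{1\}$ with the following property. If $M\trianglelefteq F\times K$ is disjoint from $\Sigma$, then the normal closure of $M$ in $G$ meets $F\times K$ exactly in $M$.

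Fix $n\ge2$, a nontrivial word $w$, a nontrivial value $a$ of $w$ in $F$, and distinct primes $p_1,\dots,p_n$. Free groups are residually finite $p$-groups for every $p$. So there are normal subgroups $M_i\trianglelefteq F$ of $p_i$-power index that avoid $\Sigma\cup\{a\}$. Let $N_i$ be the normal closure of $M_i$ in $G$. Then $N_i\cap F=M_i$.

The subgroup $\bigcap_{l\ne i}M_l$ has index prime to $p_i$ in $F$, so it maps onto $F/M_i$. Hence $w$ takes a value outside $N_i$ on $\bigcap_{l\ne i}N_l$, for every $i$. This proves part 2.

### 6.2. Linear groups that are not virtually solvable

Let $G$ be finitely generated, linear and not virtually solvable. Then $G\le GL_d(R)$ for some finitely generated domain $R$. The maximal ideals of $R$ have finite residue fields and zero intersection. We use the theorem of Larsen and Pink [LP, Theorem 0.2] in the following form.

> For each $d$ there is a constant $J$ with the following property. Every finite subgroup $\Delta$ of $GL_d$ over a field of characteristic $p>0$ has normal subgroups $\Delta_3\le\Delta_2\le\Delta_1$ such that $[\Delta:\Delta_1]\le J$, the quotient $\Delta_1/\Delta_2$ is a direct product of non-abelian simple groups, $\Delta_2/\Delta_3$ is abelian, and $\Delta_3$ is a $p$-group.

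The group $\Delta_3$ is unipotent, so $\Delta_2$ has derived length at most $d$. Let $H$ be the intersection of all subgroups of $G$ of index at most $J$. It is normal and of finite index.

**Claim.** *For each nontrivial word $w$, the group $H$ has arbitrarily large finite non-abelian simple quotients $P$ with $w(P)\ne1$.*

Suppose that all such quotients have order at most $M$. Then the nontrivial word $w'=w(x_1^{M!},\dots,x_r^{M!})$ vanishes on every finite non-abelian simple quotient of $H$.

Let $\Delta$ be the image of $G$ modulo a maximal ideal of $R$. The image of $H$ is a normal subgroup of $\Delta_1$, so its image in $\Delta_1/\Delta_2$ is a product of some of the simple factors. Thus $w'(H)$ maps into $\Delta_2$. This holds for every maximal ideal, so $w'(H)$ is solvable of derived length at most $d$.

By the Tits alternative [T], $H$ contains a non-abelian free group $F$. Its nontrivial normal subgroup $w'(F)$ is not solvable. This contradiction proves the claim.

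Given $n\ge2$ and $w$, choose $M_i\trianglelefteq H$ such that the groups $P_i=H/M_i$ are pairwise non-isomorphic quotients as in the claim. Let $N_i$ be the intersection of the finitely many $G$-conjugates of $M_i$. Then $N_i\trianglelefteq G$, and all composition factors of $H/N_i$ are isomorphic to $P_i$.

Put $K_i=\bigcap_{l\ne i}N_l$. The group $H/K_i$ has no composition factor isomorphic to $P_i$, so $K_i\not\subseteq M_i$. Therefore $K_i$ maps onto $P_i$, and $w(K_i)\not\subseteq N_i$. By Theorem D, $G$ is not strong.

### 6.3. Virtually solvable linear groups

In a linear group, the centralizer of a set equals the centralizer of a finite subset with the same linear span. So centralizers are definable and Zariski closed. In particular, an abelian subgroup $A_0$ lies in the definable, closed, abelian subgroup $C_G(C_G(A_0))$, which is normalized by every element normalizing $A_0$.

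We also use the following specialization fact [AM, Proposition 5.23].

> Let $R_0\subseteq R$ be domains, with $R$ finitely generated over $R_0$. There is a nonzero $u\in R_0$ such that every homomorphism from $R_0$ to an algebraically closed field that does not kill $u$ extends to $R$.

**Lemma 6.1.** *Let $G$ be a finitely generated linear group. Suppose that $g\in G$ normalizes an abelian subgroup $A$ and induces on it an automorphism of infinite order. Then $G$ has $\mathrm{TP}_2$.*

*Proof.* Let $G\le GL_d(K)$ with $K$ algebraically closed. We may assume that $A$ is definable. We regard it as a module over $\langle g\rangle$, so that $(h-1)A=\{[a,h]:a\in A\}$. We first observe:

$(*)$ If $h$ is a positive power of $g$ and $(h-1)A$ has finite exponent $e$, then $h$ has infinite order on $(h-1)A$.

Indeed, suppose a positive power $h'$ of $h$ acts trivially on $(h-1)A$. Then $f=h'-1$ satisfies $f^2=0$ and $ef=0$ on $A$. So $(h')^e$ acts trivially on $A$, a contradiction. It follows from $(*)$ that $(h-1)A$ is always infinite.

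It suffices to find, for each $n$, a power $h$ of $g$ and pairwise coprime positive integers $q_1,\dots,q_n$ such that
$$[B:B_i]\ge n\ \text{ for all }i,\qquad\text{where }B=(h-1)A,\quad B_i=(h^{q_i}-1)A. \tag{6}$$
To see this, note that the polynomials $(X^{q_i}-1)/(X-1)$ are pairwise comaximal in $\mathbb Z[X]$, by the Euclidean algorithm. So $B\to\prod_iB/B_i$ is surjective. All cosets of the $B_i$ are defined by instances of the single formula $\exists a\in A\ (x=y[a,z])$. Lemma 2.1 then gives $\mathrm{TP}_2$.

*Characteristic $0$.* Let $G\le GL_d(R)$ with $R\subseteq K$ a finitely generated subring. By the specialization fact with $R_0=\mathbb Z$, there are maximal ideals $\mathfrak m_1,\dots,\mathfrak m_n$ with distinct residue characteristics $p_1,\dots,p_n$. Choose a positive power $h$ of $g$ that is trivial modulo every $\mathfrak m_i$.

The group $B$ is infinite, and $\bigcap_k\mathfrak m_i^k=0$ by Krull's theorem. So for some $k$, the image of $B$ in each $GL_d(R/\mathfrak m_i^k)$ has at least $n$ elements. Put $q_i=p_i^k$. As in (5), $h^{q_i}$ is trivial modulo $\mathfrak m_i^k$, and hence so is $B_i$. This gives (6).

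*Characteristic $p>0$.* The group $A$ is triangularizable, and $g$ permutes its finitely many diagonal characters. Replace $g$ by a positive power that fixes them. Then the definable group $(g-1)A$ is unipotent, so it has finite exponent. By $(*)$ we may replace $A$ by $(g-1)A$, and so assume that $A$ is unipotent. These replacements do not depend on $n$.

Let $I$ be the $K$-span of the matrices $a-1$, for $a\in A$. The identity
$$ab-1=(a-1)+(b-1)+(a-1)(b-1) \tag{7}$$
shows that $I$ is closed under multiplication. It is nilpotent, and $g$ acts on it by conjugation.

Suppose that all eigenvalues of $g$ on $I/I^2$ are roots of unity. Then the same holds on each $I^j/I^{j+1}$, hence on $I$. In characteristic $p$, this forces $g$ to have finite order on $I$, and so on $A$, a contradiction. Thus some eigenvalue $\lambda$ on $I/I^2$ is transcendental over $\mathbb F_p$.

Choose a nonzero linear form $\ell$ on $I$ that vanishes on $I^2$ and satisfies $\ell(x^g)=\lambda\ell(x)$. By (7), $\theta(a)=\ell(a-1)$ is a nonzero homomorphism $A\to(K,+)$, and $\theta(a^g)=\lambda\theta(a)$.

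Take $h=g$. Then $\theta(B)=(\lambda-1)\theta(A)$ is nonzero and stable under multiplication by $\lambda$, so it is infinite. Choose $n$ distinct elements of it. Since $G$ is finitely generated and $\theta$ is an affine function of the matrix entries, there is a finitely generated subring $R\subseteq K$ containing $\theta(A)$, $\lambda$, and the inverses of the differences of the chosen elements.

Apply the specialization fact with $R_0=\mathbb F_p[\lambda]$. For all but finitely many primes $q$, it gives a ring homomorphism $\psi:R\to\overline{\mathbb F}_p$ sending $\lambda$ to a primitive $q$-th root of unity. Then $\psi\circ\theta$ kills $(g^q-1)A$ and takes at least $n$ values on $B$. Any $n$ such primes satisfy (6). ∎

**Proposition 6.2.** *A finitely generated linear group $G$ that is virtually solvable but not virtually abelian has $\mathrm{TP}_2$.*

*Proof.* We use induction on the least derived length $k$ of a solvable normal subgroup $H$ of finite index. Let $A=C_G(C_G(H^{(k-1)}))$. This is a definable, Zariski closed, abelian normal subgroup containing $H^{(k-1)}$.

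The quotient $G/A$ is finitely generated and interpretable in $G$. It is linear, because it embeds in the quotient of the Zariski closures of $G$ and $A$. The image of $H$ in it has derived length less than $k$. By induction, we may assume that $G/A$ is virtually abelian.

By Lemma 6.1, we may also assume that every element of $G$ has finite order on $A$. Then $G/C_G(A)$ is finitely generated, virtually abelian and torsion, hence finite. So $G$ is virtually nilpotent of class at most $2$, and it has a torsion-free finite-index subgroup $H_1$ of class at most $2$.

Since $G$ is not virtually abelian, there are $a,g\in H_1$ with $z=[a,g]\ne1$. The group $\langle a,z\rangle$ is abelian and normalized by $g$, and $a^{g^e}=az^e$ for all $e$. So Lemma 6.1 applies. ∎

By §6.2 and Proposition 6.2, a strong finitely generated linear group is virtually abelian. Conversely, let $G$ have a normal subgroup $\mathbb Z^d$ of finite index. After choosing coset representatives, multiplication in $G$ is given by finitely many integral affine maps. So $G$ is definable in $(\mathbb Z,+)$, and is superstable of finite dp-rank. This completes the proof of Theorem C. ∎
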